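\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\def\cC{{\mathcal{C}}}
\def\cL{{\mathcal{L}}}
\def\cM{{\mathcal{M}}}
\def\cR{{\mathcal{R}}}
\def\C{{\mathbb{C}}}
\def\F{{\mathbb{F}}}
\def\M{{\mathbb{M}}}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\DeclareMathOperator{\CG}{CG}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Proper involutions of continuous rings]{On proper involutions of continuous rings:
Von Neumann's continuous geometry over every field has an orthocomplementation}
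\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study orthocomplementations of von Neumann's continuous geometry $\CG(D)$ over a division ring $D$.
We prove that $\CG(K)$ has an orthocomplementation for every field $K$.
This includes the finite fields, for which the dense union of finite projective geometries that defines $\CG(K)$ has none.
The same conclusion holds for every division ring that has an involution or is finite-dimensional over its center.
We also show that if $K$ is finite or $K=\Q$, then $\CG(K)$ has exactly $2^{\aleph_0}$ orthocomplementations up to isomorphism.
The proofs rest on a description of von Neumann's continuous ring as a completed limit of matrix rings over rational function fields.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}\label{intro}
In what follows $K$ is a field, $D$ is a division ring, and $\M_N(D)$ is the ring of $N\times N$ matrices over $D$.
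In 1936 von Neumann \cite{N1} attached to each $D$ a projective geometry without points.
The lattice of subspaces of $D^{2^n}$ embeds into that of $D^{2^{n+1}}$ by $U\mapsto U\oplus U$.
The normalized dimension defines a metric on the union of these lattices, and the completion is the \emph{continuous geometry} $\CG(D)$.
It can be identified with the lattice of principal right ideals of the \emph{continuous ring} $\cM_D$, the completion of $\bigcup_n \M_{2^n}(D)$ in the rank metric \cite{Hal}.

In the same year Birkhoff and von Neumann \cite{BN} proposed modular lattices with an orthocomplementation as models of quantum logic.
They showed that the lattice of subspaces of $D^N$, $N\geq 4$, has an orthocomplementation exactly when $D^N$ carries an anisotropic hermitian form.
This paper is about the corresponding problem in continuous dimension.

\begin{problem}\label{problem}
For which fields $K$ does $\CG(K)$ have an orthocomplementation?
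In particular, does it have one if $K$ is finite?
\end{problem}

If $K$ has a positive definite involution, then the usual inner products on the spaces $K^{2^n}$ are compatible, and they yield an orthocomplementation of $\CG(K)$.
The equational theory of such ortholattices is studied by Harding \cite{Har} and Herrmann \cite{He}, and a uniqueness theorem for the associated $^*$-rings is due to Ara and Claramunt \cite[Section 4]{AC}.
This method needs anisotropic forms over $K$ of arbitrarily large dimension.
There are no such forms over a finite field, over its algebraic closure, or over $\Q_p$.
In fact, no finite projective plane has an orthocomplementation, by a theorem of Baer \cite{Ba}.
The rings $\cM_K$ over finite fields have received much attention in connection with their unit groups \cite{CT, ST}, but we know of no earlier answer to Problem \ref{problem} for any field that lacks large anisotropic forms.
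Nor have we been able to trace the problem to a published list.

The finite-dimensional picture points to a negative answer over finite fields, and the answer is indeed negative before completion (Proposition \ref{finite}).
Our main result is that the obstruction disappears in the completion.

\begin{theorem}\label{main}
For every field $K$, the lattice $\CG(K)$ has an orthocomplementation.
More generally, $\CG(D)$ has an orthocomplementation if $D$ has an involution, or if $D$ is finite-dimensional over its center.
\end{theorem}

Where does the orthocomplementation come from?
The form $\sum_j x_ju_j^2$ is anisotropic over the rational function field $K(x_1, \ldots, x_N)$, whatever $K$ is.
We connect the matrix rings over these fields by the maps
\begin{equation}\label{doubling}
a(x_1, \ldots, x_N)\mapsto
\begin{pmatrix} a(x_1, \ldots, x_N)&0\\ 0&a(x_{N+1}, \ldots, x_{2N})\end{pmatrix},
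\end{equation}
which respect adjoints.
The completed limit has an orthocomplemented lattice of principal right ideals.
It looks much larger than $\cM_K$.
However, an interpolation argument shows that the variables can be approximated in rank by matrices over $K$ after a change of basis, and it follows that the completed limit is isomorphic to $\cM_K$.

Is the orthocomplementation unique?
For the lattice of closed subspaces of an infinite-dimensional real or complex Hilbert space it is, up to isomorphism, by the theorems of Kakutani and Mackey \cite{KM1, KM2}.
Uniqueness fails for $\CG(\R)$ and $\CG(\C)$ (Example \ref{real}), and over small fields it fails as badly as possible.

\begin{theorem}\label{many}
If $K$ is a finite field or $K=\Q$, then $\CG(K)$ has exactly $2^{\aleph_0}$ orthocomplementations up to isomorphism of ortholattices.
\end{theorem}

Some of our ingredients have well-known relatives.
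Diagonal forms with independent indeterminates as coefficients underlie Keller's orthomodular space \cite{Ke}.
Connecting maps built from coordinate projections, as in \eqref{doubling}, are used for C$^*$-algebras by Villadsen \cite{V}.
F{\o}lner sets serve to approximate amenable group algebras by matrices in Elek's work \cite{E}.
The isomorphism theorems of von Neumann and Halperin \cite{Hal}, Ara and Claramunt \cite{AC} and Jiang \cite{J} concern limits of matrix rings over a fixed coefficient ring.
In our Theorem \ref{model} the coefficient field grows along the system, and this is what makes room for the involution.

The plan of the paper is as follows.
Section \ref{prelim} translates the problem into ring theory and explains the obstruction over finite fields.
In Section \ref{generic} we construct complete rings with proper involutions, and in Section \ref{approx} we identify them with $\cM_K$.
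Section \ref{division} treats division rings and finishes the proof of Theorem \ref{main}.
Theorem \ref{many} is proved in Section \ref{number}.
We do not decide the case of an arbitrary division ring, which is among the questions of Section \ref{question}.
Our general references for regular rings are \cite{G} and \cite[Part II]{N2}.

\section{Continuous rings and proper involutions}\label{prelim}
All rings, subrings and homomorphisms are unital.
A ring $R$ is \emph{regular} if $a\in aRa$ for every $a\in R$.
In that case the principal right ideals form a complemented modular lattice $\cL(R)$.
An \emph{orthocomplementation} of a bounded lattice is an order-reversing map $I\mapsto I^{\perp}$ such that $I^{\perp\perp}=I$ and $I^{\perp}$ is a complement of $I$.
An \emph{involution} of a ring is an antiautomorphism $a\mapsto a^*$ with $a^{**}=a$.
In particular, the identity map of a field counts as an involution.
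An involution is \emph{proper} if $a^*a=0$ implies $a=0$.
An element $p$ with $p=p^2=p^*$ is a \emph{projection}.

\begin{theorem}[von Neumann {\cite[Part II, Chapter IV]{N2}}]\label{neumann}
Let $R$ be a regular ring.
\begin{enumerate}
\item If $R$ is endowed with a proper involution, then every principal right ideal equals $pR$ for a unique projection $p$, and $pR\mapsto (1-p)R$ is an orthocomplementation of $\cL(R)$.
\end{enumerate}
If $R$ is a ring of $n\times n$ matrices with $n\geq 4$, then the following also hold.
\begin{enumerate}
\setcounter{enumi}{1}
\item Every orthocomplementation of $\cL(R)$ comes from a proper involution as in (1).
\item For a regular ring $S$, every lattice isomorphism $\cL(R)\to\cL(S)$ is induced by a unique ring isomorphism $R\to S$.
\end{enumerate}
\end{theorem}

The next lemma is proved by an argument of Feldman \cite{Fe}, in the form given by Mori \cite[Section 8]{M}.

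\begin{lemma}\label{star}
Let $R$ and $S$ be regular rings with proper involutions, where $R$ is a ring of $4\times 4$ matrices.
If $\cL(R)$ and $\cL(S)$ are isomorphic as ortholattices, then there is a ring isomorphism $\Phi\colon R\to S$ with $\Phi(a^*)=\Phi(a)^*$ for all $a\in R$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the ring isomorphism that induces the given ortholattice isomorphism.
For a projection $p\in R$, take the projection $q\in S$ with $\Phi(p)S=qS$.
Passing to orthocomplements, we get $(1-\Phi(p))S=(1-q)S$.
An idempotent $e$ is determined by $eS$ and $(1-e)S$, so $\Phi(p)=q$.
Hence the ring automorphism $a\mapsto \Phi^{-1}(\Phi(a^*)^*)$ of $R$ fixes all projections.
It acts trivially on $\cL(R)$, so it is the identity by Theorem \ref{neumann} (3).
\end{proof}

A \emph{rank function} on a regular ring $R$ is a map $\rho\colon R\to[0,1]$ that vanishes only at $0$, is additive on orthogonal idempotents, and satisfies $\rho(1)=1$ and $\rho(ab)\leq\min\{\rho(a), \rho(b)\}$.
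Then $\rho(a-b)$ is a metric, and the completion is again a regular ring with a rank function \cite[Theorem 19.6]{G}.
The only rank function on $\M_N(D)$ is $\rho(a)=\rank(a)/N$.
It does not change if an embedding of division rings is applied to the entries.

The ring $\cM_D$ is the completion of the direct limit of the rings $\M_{2^n}(D)$ under $a\mapsto\diag(a,a)$.
It is a ring of $4\times 4$ matrices, it contains $D$ as the scalar matrices, and it has only one rank function.
We identify $\CG(D)$ with $\cL(\cM_D)$.
Thus $\CG(D)$ has an orthocomplementation if and only if $\cM_D$ has a proper involution.
We will also use the following fact.

\begin{theorem}[von Neumann, see \cite{Hal} and {\cite[Theorem 3.2]{AC}}]\label{halperin}
Let $N_0, N_1, \ldots$ be positive integers such that $N_n$ divides $N_{n+1}$ and $N_n\to\infty$.
The completion of the direct limit of the rings $\M_{N_n}(D)$ under $a\mapsto\diag(a, \ldots, a)$ is isomorphic to $\cM_D$, by an isomorphism that is the identity on $D$.
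\end{theorem}

Let us see why the completion is indispensable in Theorem \ref{main}.

\begin{proposition}\label{finite}
Let $K$ be finite, let $R$ be a ring with a proper involution, and let $B\subset R$ be a subring isomorphic to $\M_4(K)$.
Then $B\cup B^*$ generates an infinite ring.
Consequently, the union of the lattices of subspaces of $K^{2^n}$, $n\geq 0$, has no orthocomplementation.
\end{proposition}
\begin{proof}
Suppose that the ring $A$ generated by $B\cup B^*$ is finite.
If $a\neq 0$, then properness gives $(a^*a)^{2^j}\neq 0$ for all $j$.
So $A$ has no nonzero nilpotent ideal, and it is semisimple.
If $z$ is a minimal central idempotent of $A$, then so is $z^*$, and $z^*z\neq 0$ gives $z=z^*$.
We have $zA\cong\M_m(F)$ for a finite field $F$, and $m\geq 4$ because $zA$ contains $zB$.

Let $F_0$ be the field of self-adjoint elements in the center $F$ of $zA$, and take a projection $p\in zA$ of rank one.
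For $u\in Ap$ we may write $u^*u=Q(u)p$ with $Q(u)\in F_0$.
Then $Q$ is a quadratic form over $F_0$ in at least four variables without a nontrivial zero.
This contradicts Chevalley's theorem.

The union of lattices in the last assertion is $\cL(R)$ for $R=\bigcup_n\M_{2^n}(K)$.
Every finitely generated subring of this ring is finite, so Theorem \ref{neumann} (2) applies.
\end{proof}

\section{Generic forms and their limits}\label{generic}
Let $D$ be a division ring with an involution $d\mapsto\overline{d}$.
The polynomial ring $D[x_1, \ldots, x_N]$ in central variables is a left and right Noetherian domain.
We write $D(x_1, \ldots, x_N)$ for its division ring of fractions, and extend the involution to it by $\overline{x_j}=x_j$.
Put $h_N:=\diag(x_1, \ldots, x_N)$.
On columns and on $N\times N$ matrices over $D(x_1, \ldots, x_N)$ we define
\begin{equation}\label{form}
\langle u, v\rangle:=\sum_{j=1}^N\overline{u_j}x_jv_j, \qquad a^*:=h_N^{-1}\,\overline{a}^{\,T}h_N.
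\end{equation}
Then $a\mapsto a^*$ is an involution, and $\langle au, v\rangle=\langle u, a^*v\rangle$.
Matrix rings of this type will always carry this involution.

\begin{lemma}\label{leading}
Let $p_1, \ldots, p_N, p_1', \ldots, p_N'\in D[x_1, \ldots, x_N]$, and assume that for each $j$ the same monomials occur in $p_j$ and in $p_j'$.
If some $p_j$ is nonzero, then $\sum_j p_j'x_jp_j\neq 0$.
\end{lemma}
\begin{proof}
Order the monomials lexicographically.
If $p_j\neq 0$ has leading monomial $m_j$, then $p_j'x_jp_j$ has leading monomial $x_jm_j^2$.
In this monomial $x_j$ is the only variable with an odd exponent.
So the nonzero summands have distinct leading monomials, and the largest one does not cancel.
\end{proof}

\begin{lemma}\label{rank}
For $a\in\M_N(D(x_1, \ldots, x_N))$ we have $\rho(a^*a)=\rho(a)=\rho(a^*)$.
\end{lemma}
\begin{proof}
Let $u$ be a nonzero column.
Write $u_j=p_jq^{-1}$ with polynomials $p_j$ and a common denominator $q$.
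Lemma \ref{leading} gives $\overline{q}\langle u, u\rangle q=\sum_j\overline{p_j}x_jp_j\neq 0$, so the form is anisotropic.
If $a^*av=0$, then $\langle av, av\rangle=0$, and hence $av=0$.
Thus $\rho(a)=\rho(a^*a)\leq\rho(a^*)$.
Exchanging $a$ and $a^*$ finishes the proof.
\end{proof}

Now we introduce the connecting maps.
Let $D'$ be another division ring with involution, and let $\tau_1, \ldots, \tau_r\colon D\to D'$ be embeddings that respect the involutions.
Extend $\tau_i$ to an embedding
\begin{equation}\label{iota}
\iota_i\colon D(x_1, \ldots, x_N)\to D'(x_1, \ldots, x_{rN}), \qquad \iota_i(x_j):=x_{(i-1)N+j}.
\end{equation}
Applying these entrywise, we obtain a ring embedding
\[
\phi\colon\M_N(D(x_1, \ldots, x_N))\to\M_{rN}(D'(x_1, \ldots, x_{rN})), \qquad \phi(a):=\diag(\iota_1(a), \ldots, \iota_r(a)).
\]
We call $\phi$ the \emph{spreading map} given by $\tau_1, \ldots, \tau_r$.
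It preserves $\rho$.
Since $\phi(h_N)=h_{rN}$, it preserves the involution as well.

\begin{proposition}\label{proper}
Let $R_0\to R_1\to\cdots$ be a sequence of spreading maps, and let $\cR$ be the completion of the direct limit.
The involutions \eqref{form} extend to an isometric proper involution of $\cR$.
\end{proposition}
\begin{proof}
The direct limit is a regular ring with a rank function and an involution.
By Lemma \ref{rank} the involution is isometric, so it extends to $\cR$.
The identity $\rho(a^*a)=\rho(a)$ holds on $\cR$ by continuity, and it implies properness.
\end{proof}

\section{Approximation by matrices over the base field}\label{approx}
In this section every field carries the identity involution.
For an $r\times r$ matrix $V$ and an $N\times N$ matrix $a$, the symbol $V\otimes a$ denotes the block matrix $(V_{ij}a)_{i,j}$.
The next theorem is the heart of the paper.
Only the case $E_n=K$ is needed for Theorem \ref{main}; the Galois extensions will be used in Section \ref{number}.

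\begin{theorem}\label{model}
Let $K=E_0\subset E_1\subset\cdots$ be finite Galois extensions of $K$.
There are integers $1=N_0<N_1<\cdots$ and $K$-linear spreading maps
\[
\phi_n\colon R_n\to R_{n+1}, \qquad R_n:=\M_{N_n}(E_n(x_1, \ldots, x_{N_n})),
\]
such that the completion $\cR$ of the direct limit is isomorphic to $\cM_K$ as a $K$-algebra.
\end{theorem}

We prepare two lemmas.
Fix a finite Galois extension $E/K$ and put $L:=E(x_1, \ldots, x_N)$.
The group $G:=\Gal(E/K)$ acts on $L$, fixing the variables.
Given $\tau_1, \ldots, \tau_r\in G$, let $\iota_1, \ldots, \iota_r\colon L\to E(x_1, \ldots, x_{rN})$ be as in \eqref{iota}.

\begin{lemma}\label{interpolation}
Let $w_1, \ldots, w_r\in L$ be linearly independent over $K$.
Then $\tau_1, \ldots, \tau_r\in G$ can be chosen so that the matrix $V:=(\iota_i(w_j))_{i,j}$ is invertible.
\end{lemma}
\begin{proof}
We choose $\tau_1, \tau_2, \ldots$ in turn so that all leading principal minors are nonzero.
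Suppose that $\tau_1, \ldots, \tau_{m-1}$ have been chosen.
Expanding the $m$th minor along its last row, we get
\[
\sum_{j=1}^m c_j\iota_m(w_j).
\]
The cofactors $c_j$ lie in $P:=E(x_1, \ldots, x_{(m-1)N})$ and do not depend on $\tau_m$.
Moreover $c_m\neq 0$, because it is the preceding minor (and $c_1=1$ if $m=1$).

Assume that the sum vanishes for every choice of $\tau_m\in G$.
The trace $\Tr\colon E\to K$ is nonzero, so there is an $E$-linear map $\lambda\colon P\to E$ with $\Tr(\lambda(c_m))\neq 0$.
The fields $P$ and $E(x_{(m-1)N+1}, \ldots, x_{mN})$ are linearly disjoint over $E$.
We may therefore apply $\lambda$ to the cofactors.
After renaming the variables, we obtain
\[
\sum_{j=1}^m\lambda(c_j)\tau(w_j)=0\qquad\text{for all }\tau\in G.
\]
Apply $\tau^{-1}$ to this equation and sum over $\tau$.
The result is $\sum_j\Tr(\lambda(c_j))w_j=0$, a nontrivial linear relation over $K$.
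This is a contradiction.
\end{proof}

For $f\in L$ we write $\delta(f):=\diag(\iota_1(f), \ldots, \iota_r(f))$.

\begin{lemma}\label{folner}
Let $F\subset L$ be finite and $\varepsilon>0$.
There are an integer $r\geq 2$, elements $\tau_1, \ldots, \tau_r\in G$, an invertible matrix $V\in\M_r(E(x_1, \ldots, x_{rN}))$, and matrices $T_f\in\M_r(K)$ such that
\[
\rank(\delta(f)-VT_fV^{-1})\leq\varepsilon r\qquad\text{for all }f\in F.
\]
\end{lemma}
\begin{proof}
Let $W_s\subset E[x_1, \ldots, x_N]$ be the space of polynomials of degree less than $s$ in each variable.
Then $\dim_KW_s=[E:K]s^N$.
Take $d$ such that every $f\in F$ is a quotient of two polynomials of degree at most $d$ in each variable.
Choose $s\geq d+2$ with $(1-d/s)^N\geq 1-\varepsilon$, and put $r:=\dim_KW_s$.

For $f=p/q\in F$, the $K$-space
\[
U_f:=\{w\in W_s\mid fw\in W_s\}
\]
contains $qW_{s-d}$.
Hence $\dim_KU_f\geq(1-\varepsilon)r$.
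Fix a $K$-basis $w_1, \ldots, w_r$ of $W_s$, and take $\tau_i$ and $V$ from Lemma \ref{interpolation}.
Let $T_f\in\M_r(K)$ be the matrix of any $K$-linear map $W_s\to W_s$ that agrees on $U_f$ with multiplication by $f$.

If $c\in K^r$ is the coordinate column of $w\in W_s$, then $Vc=(\iota_i(w))_i$.
For $w\in U_f$ it follows that
\[
\delta(f)Vc=(\iota_i(fw))_i=VT_fc.
\]
Columns in $K^r$ that are linearly independent over $K$ remain so over every extension field.
Thus the kernel of $\delta(f)V-VT_f$ has dimension at least $(1-\varepsilon)r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Together with the spreading maps we construct invertible elements $g_n\in R_n$ such that the algebras
\[
B_n:=g_n\M_{N_n}(K)g_n^{-1}
\]
increase and have dense union.
We begin with $N_0=1$ and $g_0=1$.
Once $R_n$ is defined, let $S_n\subset R_n$ be the finite set consisting of the matrix units and of the scalar matrices given by $x_1, \ldots, x_{N_n}$ and by a $K$-basis of $E_n$.

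Suppose that $R_0\to\cdots\to R_n$ and $g_n$ have been constructed, and write $N:=N_n$.
Let $F_n\subset R_n$ be the union of the images of $S_0, \ldots, S_n$.
Apply Lemma \ref{folner} with $E=E_n$, with $\varepsilon=1/((n+1)N)$, and with $F$ the set of all entries of the matrices $g_n^{-1}ag_n$, $a\in F_n$.
Put $N_{n+1}:=rN$ and $V_n:=V$.
Let $\phi_n$ be the spreading map given by $\tau_1, \ldots, \tau_r$, regarded as embeddings $E_n\to E_{n+1}$, and define
\begin{equation}\label{g}
g_{n+1}:=\phi_n(g_n)(V_n\otimes 1).
\end{equation}
For $b\in\M_N(K)$ the matrix $\phi_n(b)=1\otimes b$ commutes with $V_n\otimes 1$.
Therefore
\begin{equation}\label{increase}
\phi_n(g_nbg_n^{-1})=g_{n+1}(1\otimes b)g_{n+1}^{-1}.
\end{equation}
In particular, $\phi_n(B_n)\subset B_{n+1}$.

Let $a\in F_n$, and write $g_n^{-1}ag_n=\sum_{j,k}f_{jk}e_{jk}$, where the $e_{jk}$ are the matrix units.
Put $t:=\sum_{j,k}T_{f_{jk}}\otimes e_{jk}\in\M_{rN}(K)$.
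Then
\[
\phi_n(g_n)^{-1}\bigl(\phi_n(a)-g_{n+1}tg_{n+1}^{-1}\bigr)\phi_n(g_n)
=\sum_{j,k=1}^N\bigl(\delta(f_{jk})-V_nT_{f_{jk}}V_n^{-1}\bigr)\otimes e_{jk}.
\]
The right-hand side has size $rN$ and rank at most $N^2\varepsilon r$.
Hence
\begin{equation}\label{close}
\rho\bigl(\phi_n(a)-g_{n+1}tg_{n+1}^{-1}\bigr)\leq N\varepsilon=\frac{1}{n+1}.
\end{equation}
This completes the inductive construction.

Regard each $R_n$ as a subring of $\cR$, and let $\cC$ be the closure of $\bigcup_nB_n$.
The map $b\mapsto g_nbg_n^{-1}$ from $\M_{N_n}(K)$ onto $B_n$ preserves $\rho$.
By \eqref{increase} and Theorem \ref{halperin}, the $K$-algebra $\cC$ is isomorphic to $\cM_K$.

It remains to prove $\cC=\cR$.
Since $S_m\subset F_n$ for all $n\geq m$, the estimate \eqref{close} shows that $S_m\subset\cC$.
Thus $\cC$ contains $\M_{N_m}(E_m[x_1, \ldots, x_{N_m}])$.
If $c\in\cC$ is invertible in $\cR$, then $c^{-1}\in\cC$.
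Indeed, regularity of $\cC$ gives $c'\in\cC$ with $cc'c=c$, and this forces $c'=c^{-1}$.
Applying this to the nonzero scalar polynomial matrices, we get $R_m\subset\cC$ for every $m$.
As $\cC$ is closed, it equals $\cR$.
\end{proof}

\begin{corollary}\label{field}
For every field $K$ the ring $\cM_K$ has a $K$-linear proper involution, and $\CG(K)$ has an orthocomplementation.
\end{corollary}
\begin{proof}
Take $E_n=K$ in Theorem \ref{model}, and use Proposition \ref{proper} and Theorem \ref{neumann} (1).
\end{proof}

\begin{example}[An explicit model]
If $E_n=K$ for all $n$, then we may take each $s$ in Lemma \ref{folner} to be a power of $2$.
Each $r$ is then a power of $2$, and $\phi_n$ is a composition of maps of the form \eqref{doubling}.
So $\cM_K$ is isomorphic to the completed limit of
\[
K(x_1)\to\M_2(K(x_1, x_2))\to\M_4(K(x_1, \ldots, x_4))\to\cdots
\]
under \eqref{doubling}.
In this model the orthocomplementation is the continuous extension of orthogonality for the forms $\sum_jx_ju_jv_j$.
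\end{example}

\section{Division rings}\label{division}
The matrices $g_n$ can be chosen over the prime field, and then they work for all division rings of the same characteristic.

\begin{theorem}\label{extend}
Every involution of a division ring $D$ extends to a proper involution of $\cM_D$.
\end{theorem}
\begin{proof}
Let $K$ be the prime field of $D$.
Carry out the proof of Theorem \ref{model} with $E_n=K$, and keep its notation.
Put $R_n^D:=\M_{N_n}(D(x_1, \ldots, x_{N_n}))$, and extend $\phi_n$ to the spreading map $R_n^D\to R_{n+1}^D$ in which every $\tau_i$ is the identity of $D$.
The completed limit $\cR^D$ contains $\cR$ isometrically, and it contains $D$ as the scalar matrices.
By Proposition \ref{proper} it has a proper involution.
Since the variables are central, this involution extends that of $D$.

The entries of $V_n$ are central, so $V_n\otimes 1$ commutes with $\phi_n(b)=1\otimes b$ for every $b\in\M_{N_n}(D)$.
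By \eqref{g}, the equation \eqref{increase} holds for all such $b$.
Hence the rings $g_n\M_{N_n}(D)g_n^{-1}$ increase.
Let $\cC^D$ be the closure of their union.
The elements $g_n$ commute with $D$, so Theorem \ref{halperin} gives an isomorphism $\cC^D\cong\cM_D$ that is the identity on $D$.

The ring $\cC^D$ contains both $D$ and $\cC=\cR$.
Hence it contains $\M_{N_n}(D[x_1, \ldots, x_{N_n}])$ for every $n$.
Being regular, it also contains the inverses of the nonzero scalar polynomial matrices.
Thus $R_n^D\subset\cC^D$ for every $n$, and $\cR^D=\cC^D$.
\end{proof}

In particular, every automorphism $\sigma$ of a field $K$ with $\sigma^2=\operatorname{id}$ is the restriction of a proper involution of $\cM_K$.

\begin{proof}[Proof of Theorem \ref{main}]
If $D$ has an involution, apply Theorem \ref{extend} and Theorem \ref{neumann} (1).

Suppose that $D$ has finite dimension $m>1$ over its center $K$.
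By Corollary \ref{field} it suffices to show $\cM_D\cong\cM_K$.
This phenomenon goes back to von Neumann (see \cite{Bi} for the quaternions), and here is a short proof.
Both $D\otimes_KD^{\mathrm{op}}$ and $D^{\mathrm{op}}\otimes_KD$ are isomorphic to $\M_m(K)$.
Grouping the factors of
\[
D\otimes_KD^{\mathrm{op}}\otimes_KD\otimes_KD^{\mathrm{op}}\otimes_K\cdots
\]
in two ways, we see that the direct limit of the rings $\M_{m^n}(K)$ is isomorphic to that of the rings $\M_{m^n}(D)$.
These limits have unique rank functions, so their completions are isomorphic.
Now use Theorem \ref{halperin}.
\end{proof}

\section{The number of orthocomplementations}\label{number}
The ring $\cR$ of Theorem \ref{model} does not depend on the fields $E_n$, up to isomorphism.
Its involution, however, remembers their union.

\begin{theorem}\label{roots}
Let $E$ be the union of an increasing sequence of finite Galois extensions of $K$.
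Then $\cM_K$ has a $K$-linear proper involution with the following property.
A separable irreducible polynomial $f\in K[T]$ has a self-adjoint root in $\cM_K$ if and only if it has a root in $E$.
\end{theorem}

The proof needs a fact about eigenvalues for the generic form.

\begin{lemma}\label{eigen}
Let $F$ be a field with the identity involution, and let $f\in F[T]$ be a separable polynomial with no root in $F$.
If $a\in\M_N(F(x_1, \ldots, x_N))$ is self-adjoint, then $f(a)$ is invertible.
\end{lemma}
\begin{proof}
Let $F'$ be a splitting field of $f$ over $F$.
If $f(a)$ is singular, then $au=\lambda u$ for some root $\lambda\in F'$ of $f$ and some nonzero column $u$.
After clearing denominators, $u$ has entries in $F'[x_1, \ldots, x_N]$.
Since $\lambda\notin F$, there is $\tau\in\Gal(F'/F)$ with $\tau(\lambda)\neq\lambda$.
The column $v:=\tau(u)$ satisfies $av=\tau(\lambda)v$.
For the bilinear form \eqref{form} over $F'(x_1, \ldots, x_N)$ we obtain
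\[
\tau(\lambda)\langle v, u\rangle=\langle av, u\rangle=\langle v, au\rangle=\lambda\langle v, u\rangle.
\]
Thus $\sum_j\tau(u_j)x_ju_j=0$, contrary to Lemma \ref{leading}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{roots}]
Write $E=\bigcup_nE_n$ with $E_0=K$.
Take $\cR\cong\cM_K$ from Theorem \ref{model}, with the involution of Proposition \ref{proper}.
If $f$ has a root $\lambda\in E_n$, then the scalar matrix $\lambda\in R_n$ is a self-adjoint root of $f$.

For the converse, we first show that every self-adjoint $a\in\cR$ is a limit of self-adjoint elements of $\bigcup_nR_n$.
We avoid dividing by $2$.
Take $b\in R_n$ with $\rho(a-b)<\varepsilon$, so that $\rho(b-b^*)<2\varepsilon$.
Let $q\in R_n$ be the projection with $qR_n=(b-b^*)R_n$, and put $p:=1-q$.
Then $p(b-b^*)=0$, so $pbp$ is self-adjoint.
Since $b-pbp=qb+pbq$ and $\rho(q)<2\varepsilon$, we have $\rho(a-pbp)<5\varepsilon$.

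Now suppose that $f$ has no root in $E$.
By Lemma \ref{eigen}, $\rho(f(b))=1$ for every self-adjoint $b\in\bigcup_nR_n$.
By continuity $\rho(f(a))=1$ for every self-adjoint $a\in\cR$.
In particular, $f(a)\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
We first choose an infinite set $P$ of primes and polynomials $f_\ell$, $\ell\in P$, over the prime field of $K$.
If $K$ is finite of characteristic $p$, let $P$ consist of the primes that do not divide $[K:\F_p]$, and let $f_\ell\in\F_p[T]$ be irreducible of degree $\ell$.
If $K=\Q$, let $P$ consist of all primes and put $f_\ell:=T^2-\ell$.
In both cases $f_\ell$ is separable and irreducible over $K$.

For $\Pi\subset P$, let $E_\Pi$ be the splitting field of $\{f_\ell\mid\ell\in\Pi\}$ over $K$.
Then $f_\ell$ has a root in $E_\Pi$ if and only if $\ell\in\Pi$.
For finite $K$ this holds because the degree of every finite subextension of $E_\Pi/K$ is a product of primes in $\Pi$.
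For $\Q$ it holds because the primes are multiplicatively independent modulo squares.

Endow $\cM_K$ with the involution that Theorem \ref{roots} associates with $E_\Pi$.
Then
\[
\Pi=\{\ell\in P\mid f_\ell(a)=0\text{ for some self-adjoint }a\in\cM_K\}.
\]
The coefficients of $f_\ell$ lie in the prime field, so the right-hand side is preserved by every isomorphism of rings with involution.
By Lemma \ref{star}, distinct sets $\Pi$ give nonisomorphic ortholattices.
Hence there are at least $2^{\aleph_0}$ isomorphism classes.

On the other hand, every orthocomplementation comes from an involution of $\cM_K$ by Theorem \ref{neumann} (2).
For any involution, $a\mapsto\rho(a^*)$ is a rank function, so it equals $\rho$.
Thus the involution is continuous, and it is determined by its values on the countable dense set $\bigcup_n\M_{2^n}(K)$.
Since $\cM_K$ has at most $2^{\aleph_0}$ elements, there are at most $2^{\aleph_0}$ involutions.
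\end{proof}

\begin{example}[The real and complex geometries]\label{real}
The standard orthocomplementations of $\CG(\R)$ and $\CG(\C)$ come from the conjugate transpose.
For this involution $\rho(1+a^*a)=1$ holds on matrices, and hence on the completion.
So $T^2+1$ has no self-adjoint root.
In contrast, Theorem \ref{roots} with $E=\C$ gives a proper involution of $\cM_\R$ for which $T^2+1$ has a self-adjoint root.
For $\cM_\C$, the scalar $i$ is such a root with respect to the involution of Corollary \ref{field}.
By Lemma \ref{star}, each of the two lattices has an orthocomplementation that is not isomorphic to the standard one.
\end{example}

\section{Questions}\label{question}
Theorem \ref{main} settles Problem \ref{problem}, but it says nothing about a division ring that has no involution and is infinite-dimensional over its center.
An obvious necessary condition for an orthocomplementation is that the lattice be isomorphic to its dual.

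\begin{question}
Let $D$ be a division ring such that $\CG(D)$ is self-dual.
Does $\CG(D)$ have an orthocomplementation?
Does it have one if $\cM_D$ has an involution?
\end{question}

The invariant used in Section \ref{number} is empty of content over an algebraically closed field.

\begin{question}
Let $K$ be algebraically closed.
Are any two $K$-linear proper involutions of $\cM_K$ conjugate by an automorphism?
\end{question}

By Proposition \ref{finite}, a proper involution of $\cM_K$ over a finite field leaves no subring isomorphic to $\M_4(K)$ invariant.
Each involution constructed above does leave invariant an increasing sequence of simple Artinian subrings with dense union.

\begin{question}
Does every proper involution of $\cM_K$ admit such a sequence of invariant subrings?
\end{question}

\end{document}
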